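\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\HH}{{\mathbb{H}}}
\newcommand{\OO}{{\mathbb{O}}}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\PP}{{\mathbb{P}}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title{A sharp absolute bound for equi-isoclinic subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that $\R^d$ contains at most $d(d-r+2)/(2r)$ equi-isoclinic subspaces of dimension $r$. This improves the bound of Lemmens and Seidel by a factor of at least $r-o(1)$ for fixed $r$ and large $d$. It determines the largest number of equi-isoclinic planes asymptotically, and exactly in $\R^{2m}$ whenever $\C^m$ has $m^2$ equiangular lines. The proof plays a Cauchy--Schwarz inequality for quartic forms against a second estimate of the same fourth moment. We also prove that there is no tight simplex of $14$ points in $\HH\PP^2$ or of $26$ points in $\OO\PP^2$.
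\end{abstract}

\maketitle

\section{Introduction}

Let $L_1,\dots,L_n$ be $r$-dimensional subspaces of $\R^d$, and let $P_j$ be the orthogonal projection onto $L_j$. The subspaces are \emph{equi-isoclinic} with parameter $\alpha\in[0,1)$ if
\begin{equation}\label{def}
P_iP_jP_i=\alpha P_i\quad\text{for all }i\ne j,
\end{equation}
that is, if every principal angle between any two of them equals $\arccos\sqrt\alpha$. For $r=1$ these are equiangular lines. In 1973 Lemmens and Seidel~\cite{LS} raised the problem of finding the largest size $v(r,d)$ of such a system, over all $\alpha$. They solved it for $d=2r$, and extended Gerzon's bound $v(1,d)\le\binom{d+1}2$ to
\begin{equation}\label{LSbound}
v(r,d)\le\binom{d+1}2-\binom{r+1}2+1.
\end{equation}
We show that the correct extension of Gerzon's bound is much smaller.

\begin{theorem}\label{main}
For all $1\le r\le d$ we have
\[
v(r,d)\le\frac{d(d-r+2)}{2r}.
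\]
\end{theorem}

For planes the bound is $d^2/4$, and the leading constant cannot be lowered.

\begin{corollary}\label{planes}
We have $v(2,d)=(\frac14+o(1))d^2$ as $d\to\infty$. If $\C^m$ contains $m^2$ equiangular lines, which is the case for $2\le m\le21$, then $v(2,2m)=m^2$. Also, $v(4,12)=15$.
\end{corollary}

Hoggar~\cite{Ho} carried~\eqref{LSbound} over to complex spaces, and Iverson and O~\cite{IO} recently refined it by a further dimension count. For fixed $r$, all earlier bounds on $v(r,d)$ that we know of are $(\frac12+o(1))d^2$. Equi-isoclinic planes were studied by Et-Taoui~\cite{ET1,ET2}, and Misawa~\cite{Mi} restricted their number under the additional assumption that they form a tight $2$-fusion frame. Theorem~\ref{main} needs no tightness assumption and no restriction on $\alpha$. We do not determine the asymptotic behavior of $v(r,d)$ for $r\ge3$, see Remark~\ref{open}.

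Here is the plan of the proof. Let $U$ be the average of the projections $P_j$. The parameters of the system determine $\tr U$ and $\tr U^2$, but not $\tr U^4$, which is a sum over quadruples of subspaces. We attach a quartic form to each $P_j$ and another one to $U$. The Cauchy--Schwarz inequality for these forms gives a lower bound on $\tr U^4$. We then obtain an upper bound on $\tr U^4$ by comparing each $L_j$ with the subspace $U^{-1/2}L_j$. When the two bounds are combined, $\alpha$ cancels and Theorem~\ref{main} remains. No computer calculations enter the argument.

The first step is modeled on the work of Bondarenko, Prymak and Radchenko~\cite{BPR}. They applied the Cauchy--Schwarz inequality in degree four to the Euclidean representation of a strongly regular graph and to auxiliary points built from it. This bounds from below the number of $4$-cliques, another quantity that the parameters leave undetermined. Without the auxiliary form coming from $U$, our inequality would be of the type used for fusion frames by Bachoc and Ehler~\cite{BE}. It would then give nothing when $\alpha$ is large.

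A different upper bound on $\tr U^4$ shows that the size is linear in $d$ when $\alpha$ is fixed. For $r=1$, bounds of this kind with better constants are due to Glazyrin and Yu~\cite{GY} and Balla~\cite{Ba}.

\begin{theorem}\label{linear}
If $\R^d$ contains $n$ equi-isoclinic $r$-dimensional subspaces with parameter $\alpha>0$, then
\[
n\le1+\frac{(r+2)d}{2r}\left(1+\frac1{\sqrt\alpha}\right)^2.
\]
\end{theorem}

The other main tool of~\cite{BPR} is the passage to an orthogonal complement of small dimension. We use it to study sizes just below the bound. Cohn, Kumar and Minton~\cite{CKM} constructed tight simplices (defined in Section~\ref{simplices}) of the largest possible sizes $15$ in $\HH\PP^2$ and $27$ in $\OO\PP^2$. They conjectured that the sizes $14$ and $26$ do not occur.

\begin{theorem}\label{gap}
Let $\F\in\{\R,\C,\HH\}$ and $k\ge3$, or let $\F=\OO$ and $k=3$. Put $\nu=\dim_\R\F$ and $D=k+\nu\binom k2$. Then $\F\PP^{k-1}$ has no tight simplex of $n$ points with $D-k+1<n<D$. In particular, there is no tight simplex of $14$ points in $\HH\PP^2$ or of $26$ points in $\OO\PP^2$.
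\end{theorem}

For $\F=\C$ this is a recent theorem of Fickus, Jasper and Mixon~\cite{FJM}, and the case of $\C\PP^2$ goes back to Sz\"oll\H{o}si~\cite{Sz}. Our contribution is a short argument that also covers $\HH$ and $\OO$.

Section~\ref{prel} fixes the notation, and Section~\ref{lower} contains the lower bound on $\tr U^4$. In Section~\ref{reduction} we reduce Theorems~\ref{main} and~\ref{linear} to two upper bounds and prove those bounds. Sections~\ref{equality}, \ref{sect-planes} and~\ref{simplices} deal with equality in Theorem~\ref{main}, with Corollary~\ref{planes} and with Theorem~\ref{gap}, respectively.

\section{Preliminaries}\label{prel}

Theorems~\ref{main} and~\ref{linear} are trivial for a single subspace, and both bounds increase with $d$. So until the end of Section~\ref{equality} we assume that $n\ge2$, that~\eqref{def} holds, and that $L_1,\dots,L_n$ span $\R^d$. In particular, $d>r$.

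\subsection{Euclidean representation}
We regard the $P_j$ as points in the space of symmetric $d\times d$ matrices, with inner product $\tr(AB)$ and norm $\|A\|=(\tr A^2)^{1/2}$. Set
\[
U:=\frac1n\sum_{j=1}^nP_j,\qquad N_j:=P_j-U,
\]
and
\begin{equation}\label{lambda}
\lambda:=\frac{1+(n-1)\alpha}{n},\qquad \delta:=1-\lambda=\frac{(n-1)(1-\alpha)}{n}>0.
\end{equation}
The matrix $U$ is positive definite because the subspaces span $\R^d$. Averaging~\eqref{def} gives
\begin{equation}\label{compress}
P_jUP_j=\lambda P_j,\qquad \tr U=r,\qquad \tr U^2=\frac1n\sum_j\tr(P_jU)=r\lambda.
\end{equation}
For any matrix $X$ we have $\sum_jN_jXN_j=\sum_jP_jXP_j-nUXU$. Taking $X=I$ and $X=U$, we obtain
\begin{equation}\label{variance}
\sum_j\tr N_j^2=nr\delta,\qquad \sum_jN_jUN_j=n(\lambda U-U^3).
\end{equation}
It is convenient to measure the fourth moment $\tr U^4$ by
\[
\Theta:=r\lambda^2-\tr U^4=\tr(\lambda U^2-U^4).
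\]
By~\eqref{variance},
\begin{equation}\label{theta}
\Theta=\frac1n\sum_j\tr(N_jUN_jU)=\frac1n\sum_j\|U^{1/2}N_jU^{1/2}\|^2.
\end{equation}
We also record the following consequence of~\eqref{lambda}:
\begin{equation}\label{identity}
1+(n-1)\alpha^2-n\lambda^2=\frac{(n-1)(1-\alpha)^2}{n}=\frac{n\delta^2}{n-1}.
\end{equation}

\subsection{Quartic forms}
A quartic form on $\R^d$ can be written uniquely as $f(x)=\sum f_{abce}x_ax_bx_cx_e$ with a fully symmetric array of coefficients. We use the inner product
\[
\langle f,g\rangle:=3\sum_{a,b,c,e}f_{abce}\,g_{abce}.
\]
For a symmetric matrix $A$, let $F_A(x):=(x^TAx)^2$.

\begin{proposition}\label{kernel}
For symmetric matrices $A$ and $B$,
\[
\langle F_A,F_B\rangle=(\tr AB)^2+2\tr(ABAB).
\]
In particular, if $P$ is an orthogonal projection of rank $r$ and $PBP=\beta P$, then $\langle F_P,F_B\rangle=r(r+2)\beta^2$.
\end{proposition}
\begin{proof}
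The coefficient array of $F_A$ is $\frac13(A_{ab}A_{ce}+A_{ac}A_{be}+A_{ae}A_{bc})$. Since it is symmetric, we may pair it with $B_{ab}B_{ce}$ in place of the symmetrization of the latter. This gives the first formula. For the second, note that $\tr(PB)=r\beta$ and $\tr(PBPB)=r\beta^2$.
\end{proof}

\section{Lower bound on the fourth moment}\label{lower}

We will apply the Cauchy--Schwarz inequality to $F_I(x)=|x|^4$ and to the form
\begin{equation}\label{p}
p:=\sum_jF_{N_j}=\sum_jF_{P_j}-nF_U.
\end{equation}
The two expressions agree because $x^TUx$ is the mean of the numbers $x^TP_jx$.

By Proposition~\ref{kernel}, \eqref{def} and~\eqref{compress},
\begin{align*}
\sum_{i,j}\langle F_{P_i},F_{P_j}\rangle&=nr(r+2)\bigl(1+(n-1)\alpha^2\bigr),\\
\sum_j\langle F_{P_j},F_U\rangle&=nr(r+2)\lambda^2,\\
\langle F_U,F_U\rangle&=r^2\lambda^2+2\tr U^4=r(r+2)\lambda^2-2\Theta.
\end{align*}
Hence the second expression in~\eqref{p}, together with~\eqref{identity}, gives
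\begin{equation}\label{pp}
\begin{split}
\langle p,p\rangle&=nr(r+2)\bigl(1+(n-1)\alpha^2-n\lambda^2\bigr)-2n^2\Theta\\
&=n^2\left(\frac{r(r+2)\delta^2}{n-1}-2\Theta\right).
\end{split}
\end{equation}
Since $\tr N_j=0$, the first expression in~\eqref{p} and~\eqref{variance} give
\begin{equation}\label{pI}
\langle p,F_I\rangle=2\sum_j\tr N_j^2=2nr\delta,\qquad\text{while}\quad\langle F_I,F_I\rangle=d(d+2).
\end{equation}
Substituting~\eqref{pp} and~\eqref{pI} into $\langle p,F_I\rangle^2\le\langle p,p\rangle\langle F_I,F_I\rangle$, we arrive at an upper bound on $\Theta$, that is, a lower bound on $\tr U^4$.

\begin{theorem}\label{fourth}
We have
\[
\frac{2\Theta}{\delta^2}+\frac{4r^2}{d(d+2)}\le\frac{r(r+2)}{n-1},
\]
with equality if and only if $p$ is a multiple of $|x|^4$.
\end{theorem}

\section{Reduction to two upper bounds on the fourth moment}\label{reduction}

In view of Theorem~\ref{fourth}, every lower bound on $\Theta/\delta^2$ is an upper bound on $n$. We need two such bounds.

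\begin{lemma}\label{whiten}
$\displaystyle\frac{\Theta}{\delta^2}\ge\frac{r^3}{d(d-r)}$.
\end{lemma}

\begin{lemma}\label{spectral}
$\displaystyle\frac{\Theta}{\delta^2}\ge\frac{r^2}{d}\left(1+\frac1{\sqrt\lambda}\right)^{-2}$.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{linear}]
Theorem~\ref{fourth} and Lemma~\ref{whiten} give
\begin{equation}\label{combine}
\frac{r(r+2)}{n-1}\ge\frac{2r^3}{d(d-r)}+\frac{4r^2}{d(d+2)}=\frac{2r^2(r+2)}{(d-r)(d+2)},
\end{equation}
where we used $r(d+2)+2(d-r)=d(r+2)$. Therefore
\[
n\le1+\frac{(d-r)(d+2)}{2r}=\frac{d(d-r+2)}{2r},
\]
which is Theorem~\ref{main}. For Theorem~\ref{linear}, drop the term $4r^2/(d(d+2))$ in Theorem~\ref{fourth}, apply Lemma~\ref{spectral}, and use $\lambda\ge\alpha$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{whiten}]
Let $B_j$ be a $d\times r$ matrix whose columns form an orthonormal basis of $L_j$. Then $P_j=B_jB_j^T$, and by~\eqref{compress},
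\begin{equation}\label{BNB}
B_j^TN_jB_j=(1-\lambda)I_r=\delta I_r.
\end{equation}
Define
\[
C_j:=B_j^TU^{-1}B_j,\qquad \Pi_j:=U^{-1/2}B_jC_j^{-1}B_j^TU^{-1/2},\qquad Y_j:=U^{1/2}N_jU^{1/2}.
\]
The $r\times r$ matrix $C_j$ is positive definite, and $\Pi_j$ is the orthogonal projection onto the $r$-dimensional subspace $U^{-1/2}L_j$. So the matrix $Z_j:=\Pi_j-\frac rdI$ satisfies
\begin{equation}\label{Z}
\|Z_j\|^2=\frac{r(d-r)}{d}.
\end{equation}

By~\eqref{compress} we have $\tr Y_j=\tr(P_jU)-\tr U^2=0$. Hence, using~\eqref{BNB},
\[
\tr(Y_jZ_j)=\tr(Y_j\Pi_j)=\tr\bigl(B_j^TN_jB_jC_j^{-1}\bigr)=\delta\tr C_j^{-1}.
\]
The matrices $C_1,\dots,C_n$ have $nr$ eigenvalues in total. These are positive, and their sum is
\[
\sum_j\tr C_j=\sum_j\tr(U^{-1}P_j)=n\tr I=nd.
\]
By the inequality between the arithmetic and harmonic means, the sum of their reciprocals is at least $(nr)^2/(nd)$. Thus
\[
\sum_j\tr(Y_jZ_j)\ge\frac{nr^2\delta}{d}.
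\]
Now the Cauchy--Schwarz inequality, \eqref{theta} and~\eqref{Z} give
\[
\left(\frac{nr^2\delta}{d}\right)^2\le\sum_j\|Y_j\|^2\sum_j\|Z_j\|^2=n\Theta\cdot\frac{nr(d-r)}{d},
\]
which is the required inequality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{spectral}]
Put $w=\sqrt\lambda$, so that $0<w<1$, and let $u_1,\dots,u_d>0$ be the eigenvalues of $U$. Each matrix $N_jUN_j$ is positive semidefinite, so~\eqref{variance} shows that $u_i\le w$ for all $i$. By~\eqref{compress},
\[
\sum_iu_i(w-u_i)=rw(1-w),
\]
and clearly $\sum_i(w-u_i)\le dw$. The Cauchy--Schwarz inequality with weights $w-u_i$ therefore gives
\[
\Theta=\sum_iu_i^2(w-u_i)(w+u_i)\ge w\sum_iu_i^2(w-u_i)\ge w\cdot\frac{r^2w^2(1-w)^2}{dw}.
\]
It remains to divide by $\delta^2=(1-w)^2(1+w)^2$.
\end{proof}

\begin{remark}\label{fields}
Let $\F$ be $\C$ or $\HH$, and $\nu=\dim_\R\F$. Equi-isoclinic $r$-dimensional subspaces of $\F^d$ are also equi-isoclinic $\nu r$-dimensional subspaces of $\R^{\nu d}$. By Theorem~\ref{main}, their number is at most $d(d-r+1)/r$ for $\F=\C$ and at most $d(2d-2r+1)/r$ for $\F=\HH$. For $r=1$ we recover the classical bounds $d^2$ and $2d^2-d$ for equiangular lines.
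\end{remark}

\section{The case of equality}\label{equality}

Following~\cite{BE}, we call the system a \emph{tight $2$-fusion frame} if $\sum_j|P_jx|^4$ is a constant multiple of $|x|^4$.

\begin{proposition}\label{eq}
A system of $n\ge2$ equi-isoclinic subspaces attains the bound of Theorem~\ref{main} if and only if it is a tight $2$-fusion frame. In that case $\alpha=r/(d+2)$ and $\sum_jP_j=\frac{nr}dI$.
\end{proposition}

\begin{proof}
Either condition forces the subspaces to span $\R^d$, so the previous sections apply.

Suppose that the bound is attained. Then~\eqref{combine} is an equality, and hence so is the inequality of Theorem~\ref{fourth}. By~\eqref{pI},
\[
p(x)=\frac{2nr\delta}{d(d+2)}\,|x|^4.
\]
On the other hand, a unit vector $x\in L_1$ has $x^TP_jx=\alpha$ for $j\ne1$ and $x^TUx=\lambda$. So $p(x)=n\delta^2/(n-1)$ by~\eqref{identity}. Comparing the two values, we find
\[
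\delta=\frac{2r(n-1)}{d(d+2)}=\frac{d-r}{d},
\]
that is, $\lambda=r/d$. Now~\eqref{compress} gives $\tr U^2=(\tr U)^2/d$, so $U=\frac rdI$. It follows that $\sum_jF_{P_j}=p+nF_U$ is a multiple of $|x|^4$. Finally, by~\eqref{lambda},
\[
1-\alpha=\frac{n\delta}{n-1}=\frac{d-r+2}{d+2}.
\]

Conversely, let $\sum_jF_{P_j}$ be a multiple of $|x|^4$. The Laplacian of $F_{P_j}$ is $4(r+2)x^TP_jx$, so $U$ is a scalar matrix. Thus $U=\frac rdI$ and $\lambda=r/d$. Then $p$ is a multiple of $|x|^4$, and $\Theta=r^3(d-r)/d^3$. Hence equality holds in both Theorem~\ref{fourth} and Lemma~\ref{whiten}, and therefore in~\eqref{combine}.
\end{proof}

\section{The case of planes}\label{sect-planes}

\begin{proof}[Proof of Corollary~\ref{planes}]
Theorem~\ref{main} gives $v(2,d)\le d^2/4$ and $v(4,12)\le15$.

For the lower bounds, let $x_1,\dots,x_n$ be unit vectors in $\C^m$ or $\HH^m$ with $|x_i^*x_j|^2=\alpha<1$ for $i\ne j$. The projections $P_j=x_jx_j^*$ satisfy~\eqref{def}. So the lines spanned by the $x_j$ are equi-isoclinic planes in $\R^{2m}$, or equi-isoclinic $4$-dimensional subspaces of $\R^{4m}$, respectively.

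It follows that $m^2$ equiangular lines in $\C^m$ give $v(2,2m)=m^2$. Exact systems of this size are known for $2\le m\le21$ and for further values of $m$, see~\cite{ACFW}. In the same way, the $15$ equiangular lines in $\HH^3$ found in~\cite{CKM} give $v(4,12)=15$.

For every prime power $q$, a Singer difference set yields $q^2+q+1$ equiangular lines in $\C^{q+1}$, see~\cite{XZG}. Let $q$ be the largest prime with $2(q+1)\le d$. By the prime number theorem $q=(\frac12+o(1))d$, and so $v(2,d)\ge q^2+q+1=(\frac14+o(1))d^2$.
\end{proof}

The table below compares the two bounds for some small parameters.
\begin{center}
\begin{tabular}{l|r|r|l}
\hline
$(r,d)$ & Bound~\eqref{LSbound} & Theorem~\ref{main} & Attained by lines in\\
\hline
$(2,6)$ & 19 & 9 & $\C^3$\\
$(2,8)$ & 34 & 16 & $\C^4$\\
$(2,10)$ & 53 & 25 & $\C^5$\\
$(2,16)$ & 134 & 64 & $\C^8$\\
$(3,9)$ & 40 & 12 & \\
$(4,12)$ & 69 & 15 & $\HH^3$\\
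$(4,16)$ & 127 & 28 & \\
$(8,24)$ & 265 & 27 & \\
\hline
\end{tabular}
\end{center}
\smallskip

\begin{remark}\label{open}
Zauner's conjecture~\cite{Za} states that $\C^m$ contains $m^2$ equiangular lines for every $m$. By Corollary~\ref{planes}, it implies $v(2,d)=d^2/4$ for all even $d$. For fixed even $r$, tensoring equi-isoclinic planes with $\R^{r/2}$ gives $v(r,d)\ge(1-o(1))d^2/r^2$. For $r\ge4$ this is smaller than Theorem~\ref{main} by a factor of $r/2$, and we do not know which side is closer to the truth.
\end{remark}

\section{The case of tight simplices}\label{simplices}

Let $\F$, $k$, $\nu$ and $D$ be as in Theorem~\ref{gap}. The Hermitian $k\times k$ matrices over $\F$ form a real vector space of dimension $D$, with inner product $(A,B):=\operatorname{Re}\tr(AB)$. The points of $\F\PP^{k-1}$ are its idempotents of trace $1$. Each point has the form $P=xx^*$, so its entries satisfy
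\begin{equation}\label{minor}
|P_{12}|^2=P_{11}P_{22}.
\end{equation}
Points $P_1,\dots,P_n$ with $n\ge k$ form a \emph{tight simplex} if
\begin{equation}\label{welch}
(P_i,P_j)=\alpha:=\frac{n-k}{k(n-1)}\quad\text{for all }i\ne j.
\end{equation}
In this case $\sum_jP_j-\frac nkI$ has norm zero, so $\sum_jP_j=\frac nkI$.

For $\F=\OO$ we need the following standard facts, see~\cite[Chapter~14]{Ha}. The automorphism group $F_4$ of the Jordan algebra of Hermitian $3\times3$ matrices preserves the trace and the inner product, and it is transitive on $\OO\PP^2$. The stabilizer of the matrix unit $E_{11}$ is $\mathrm{Spin}(9)$. It acts on the pair of entries $(A_{12},A_{13})\in\OO^2$ by the spin representation, which is transitive on every sphere centered at the origin.

\begin{proof}[Proof of Theorem~\ref{gap}]
Suppose that $P_1,\dots,P_n$ is a tight simplex with $D-k+1<n<D$. Its Gram matrix has diagonal entries $1$ and off-diagonal entries $\alpha\in[0,1)$, so the $P_j$ are linearly independent. Let $W$ be their span. The orthogonal complement of $W$ has a basis $M_1,\dots,M_e$, where $e=D-n\le k-2$.

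We first choose coordinates such that
\begin{equation}\label{coordinates}
P_1=E_{11}\quad\text{and}\quad(M_a)_{12}=0\quad\text{for }a=1,\dots,e.
\end{equation}
If $\F\ne\OO$, write $P_1=xx^*$. There is a unit vector $y\in\F^k$ orthogonal to the $e+1\le k-1$ vectors $x,M_1x,\dots,M_ex$, and we complete $x,y$ to an orthonormal basis. If $\F=\OO$, then $e=1$. We move $P_1$ to $E_{11}$ by an element of $F_4$, and then make $(M_1)_{12}$ zero by an element of $\mathrm{Spin}(9)$.

Let $X$ be a Hermitian matrix whose only non-zero entries are in positions $(1,2)$ and $(2,1)$. By~\eqref{coordinates}, $X$ is orthogonal to every $M_a$. So $X\in W$, say $X=\sum_jc_jP_j$. Since $\sum_jc_j=\tr X=0$, we have $(X,P_j)=(1-\alpha)c_j$, and consequently
\[
\sum_j(X,P_j)^2=(1-\alpha)\sum_jc_j(X,P_j)=(1-\alpha)(X,X).
\]
The matrices $X$ of this kind form a space of dimension $\nu$. Summing over an orthonormal basis of it, we get
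\begin{equation}\label{sum}
2\sum_j|(P_j)_{12}|^2=(1-\alpha)\nu.
\end{equation}

Now $(P_j)_{11}=(P_1,P_j)=\alpha$ for $j\ne1$, while $(P_1)_{22}=0$. Hence, by~\eqref{minor},
\[
\sum_j|(P_j)_{12}|^2=\alpha\sum_j(P_j)_{22}=\frac{\alpha n}{k}.
\]
By~\eqref{welch} we have $\frac{\alpha}{1-\alpha}=\frac{n-k}{n(k-1)}$, so~\eqref{sum} becomes $\nu=\frac{2(n-k)}{k(k-1)}$. This says that $n=D$, a contradiction.
\end{proof}

\end{document}
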